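\documentclass[envcountsame]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}}
\newcommand{\wwkl}{\mathsf{WWKL}}
\newcommand{\psrt}{\mathsf{psRT}}
\newcommand{\ads}{\mathsf{ADS}}
\newcommand{\cac}{\mathsf{CAC}}
\newcommand{\scac}{\mathsf{SCAC}}

\title{Partial orders and filters in reverse mathematics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Patey's theorem that pseudo Ramsey's theorem for pairs, with any number of colors and together with weak weak K\"onig's lemma, does not imply the stable chain-antichain principle over $\omega$-models. The partial order is defined explicitly, and pseudo-homogeneous sets are built by finite extensions, one color at a time. The property preserved along the way says that every c.e.\ member of a fixed filter meets a fixed set.
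\end{abstract}

\section{Introduction}

A combinatorial theorem often asserts that every \emph{instance} of some problem has a \emph{solution}. Reverse mathematics compares such theorems over the base theory $\rca$. The $\omega$-models of $\rca$ are given by the \emph{Turing ideals}, the nonempty families of sets closed under join and closed downward under Turing reducibility. An ideal satisfies a problem when it contains a solution to each of the instances it contains. To separate two problems, one therefore looks for a property of oracles which can be maintained while solving the first, and which fails for every solution to some instance of the second. We are concerned with the following problems.

\begin{definition}[Stable chain-antichain]
An element of an infinite partial order is \emph{small}, \emph{large} or \emph{isolated} if it is respectively below, above or incomparable with all but finitely many elements. The order is \emph{stable} if its non-isolated elements are all small or all large. $\scac$ states that every stable partial order contains an infinite chain or an infinite antichain.
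\end{definition}

\begin{definition}[Pseudo Ramsey's theorem]
Let $f : [\omega]^2 \to k$ and $i<k$. An \emph{$i$-path} is a nonempty, finite or infinite sequence $x_0 < x_1 < \cdots$ in which each pair of consecutive terms has color~$i$. Its range is called \emph{pseudo-homogeneous}. $\psrt^2_k$ states that every such $f$ has an infinite $i$-path for some $i<k$.
\end{definition}

\begin{definition}[Weak weak K\"onig's lemma]
$\wwkl$ states that a tree $Q \subseteq 2^{<\omega}$ has an infinite branch whenever $\inf_n 2^{-n}|Q \cap 2^n| > 0$.
\end{definition}

An ideal satisfying $\psrt^2_2$ also satisfies $\ads$, the statement that every infinite linear order $<_L$ has an infinite monotone sequence: color $x<y$ according to whether $x <_L y$.

Hirschfeldt and Shore~\cite{HS} introduced $\ads$ and $\scac$, and left open whether $\ads$ implies the chain-antichain principle. Lerman, Solomon and Towsner~\cite{LST} showed by iterated forcing that it does not even imply $\scac$. Patey~\cite{Patey} simplified their argument by extracting from it the notion of \emph{dependent hyperimmunity}, and obtained the following stronger result, the main separation of his paper.

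\begin{theorem}[Patey~\cite{Patey}]\label{thm:main}
There are a computable stable partial order and a Turing ideal containing no infinite chain or antichain of it, such that the ideal satisfies $\wwkl$ and $\psrt^2_k$ for every~$k$. In particular, $\rca + \psrt^2_k + \wwkl \nvdash \scac$ for every $k \geq 2$, and $\rca + \ads + \wwkl \nvdash \scac$.
\end{theorem}

Towsner~\cite{Towsner} later separated $\ads$ from $\scac$ in the presence of the full weak K\"onig's lemma, using a more elaborate system of tree-shaped requirements. We do not recover that result.

The simplest proof of Theorem~\ref{thm:main} that we know of is the one in~\cite{Patey}. In this paper we simplify each of its three parts.
\begin{itemize}
\item The movable marker construction of the order is replaced by an explicit definition, for which transitivity and stability follow from one observation. Dependent hyperimmunity, which concerns pairs of finite sets, is replaced by a property of the function giving the next isolated element (Section~\ref{sec:scac}).
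\item The $k$-fold Mathias forcing is replaced by a separate finite extension construction for each color. There are no shrinking reservoirs, disjunctive requirements or forcing relation, and no induction on~$k$. The argument works for an arbitrary filter (Section~\ref{sec:psrt}).
\item The measure estimates reduce to a majority vote and one use of the continuity of measure (Section~\ref{sec:wwkl}).
\end{itemize}
These three sections contain the whole proof. Section~\ref{sec:dependent} shows that the same arguments also yield Patey's preservation and non-preservation theorems for dependent hyperimmunity.

Several ideas are inherited. The overall plan, and the move of making an interval small and the following one isolated, come from~\cite{LST,Patey}. The use of paths of different colors with a common endpoint is Patey's form of the split pairs of~\cite{LST}, and closure under finite intersections is implicit in his proof. The limit coloring in Section~\ref{sec:psrt} is that of the usual ultrafilter proof of Ramsey's theorem. The majority vote, also used in~\cite{Patey}, goes back to de Leeuw, Moore, Shannon and Shapiro~\cite{LMSS}.

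\subsection{Notation and definitions}

Finite objects are identified with their codes. We write $\Phi_e$ for the $e$th Turing machine, with the convention that a halting computation takes more steps than the value it outputs. The $e$th $X$-c.e.\ set is $W_e^X$. An increasing sequence is identified with its range. If $\sigma$ is a finite increasing sequence, then $W_e^{Z \oplus \sigma}$ counts only the computations which ask $\sigma$ about no number above $\max \sigma$. This set is $Z$-c.e.\ uniformly in $\sigma$ and grows as $\sigma$ is extended. For infinite $G$, the set $W_e^{Z \oplus G}$ is the union of the sets $W_e^{Z \oplus \sigma}$ over the initial segments $\sigma$ of~$G$.

A \emph{filter} is a nonempty family of subsets of $\omega$ closed under supersets and finite intersections. For a binary string $\sigma$, let $\mu_\sigma$ be the uniform probability measure on the extensions of $\sigma$ in $2^\omega$. We use the Lebesgue density theorem in the following form: if $\Scal \subseteq 2^\omega$ is a Borel class of positive measure, then $\mu_\sigma(\Scal) > 1/2$ for some~$\sigma$.

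\section{$\scac$ and the next isolated element}\label{sec:scac}

We begin with the property to be preserved. No effectivity is required of its two parameters.

\begin{definition}[Goodness]
Let $\Fcal$ be a filter and let $T \subseteq \omega$. A set $X$ is \emph{$(\Fcal,T)$-good} if every $X$-c.e.\ member of $\Fcal$ meets~$T$. A problem \emph{preserves $(\Fcal,T)$-goodness} if, whenever $Z$ is $(\Fcal,T)$-good, each $Z$-computable instance has a solution $Y$ such that $Z \oplus Y$ is $(\Fcal,T)$-good.
\end{definition}

Goodness is closed downward under Turing reducibility. Our choice of $\Fcal$ and $T$ comes from the following order.

\begin{theorem}\label{thm:order}
There is a computable strict partial order $\prec$ on $\omega$, contained in~$<$, such that
\begin{itemize}
\item[(i)] every element is small or isolated;
\item[(ii)] if $g$ is a computable function with $g(a) \geq a$ for all $a$, then for infinitely many $a$, $g(a)$ is the least isolated element of $[a,\infty)$.
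\end{itemize}
\end{theorem}

\begin{proof}
For each $s \in \omega \cup \{\infty\}$, the following procedure, called \emph{run $s$}, defines a set $B_s$ and \emph{cut points} $0 = a_0 < a_1 < \cdots$. In round $e = 0,1,\dots$, simulate $\Phi_e(a_e)$ for at most $s$ steps.
\begin{itemize}
\item If it halts, after exactly $u$ steps, with an output $b \geq a_e$, then the round \emph{succeeds}. Put the \emph{block} $[b,u)$ into $B_s$ and let $a_{e+1} = u$.
\item Otherwise the round \emph{fails}. Let $a_{e+1} = a_e+1$.
\end{itemize}
Round $e$ alone decides $B_s$ on $[a_e,a_{e+1})$. Hence the sets $B_s$ with $s$ finite are uniformly computable, and so the relation
\[
x \prec y \iff x<y \text{ and } x \notin B_y
\]
is computable. Observe that
\begin{equation}\label{eq:agree}
\text{if $a \leq y \leq z \leq \infty$ and $a$ is a cut point of run $z$, then $B_y$ and $B_z$ agree below $a$.}
\end{equation}
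Indeed, each round of run $z$ which succeeds on the way to $a$ takes at most $a \leq y$ steps, and a round which fails with time bound $z$ also fails with time bound~$y$. The two runs therefore coincide until they reach~$a$.

To see that $\prec$ is transitive, suppose that $x \prec y \prec z$ and that $x$ lies in a block $[b,u)$ of run~$z$. Since $x<y$ and $y \notin B_z$, we have $u \leq y$. As $u$ is a cut point of run $z$, (\ref{eq:agree}) gives $x \in B_y$, contrary to $x \prec y$. So $x \notin B_z$, that is, $x \prec z$.

Applying (\ref{eq:agree}) with $z=\infty$, we see that $B_y$ converges pointwise to $B_\infty$. The elements of $B_\infty$ are thus isolated and all the others are small, which proves~(i). For (ii), let $e$ be any of the infinitely many indices of~$g$. Round $e$ of run $\infty$ succeeds, and $g(a_e)$ is the least element of $B_\infty \cap [a_e,\infty)$. \qed
\end{proof}

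Fix this order. Let $A$ be its set of small elements and $B$ its set of isolated elements. Both are infinite, by (ii) applied to $g(a)=a+1$. Let $t(a)$ be the least element of $B \cap [a,\infty)$, and put
\begin{align*}
\Fcal_0 &= \{ W : \text{for every $a$, $(a,b) \in W$ for all but finitely many $b \in A$} \},\\
T_0 &= \{ (a,t(a)) : a \in \omega \}.
\end{align*}
Clearly $\Fcal_0$ is a filter.

\begin{lemma}\label{lem:scac}
The empty set is $(\Fcal_0,T_0)$-good, and no infinite chain or antichain of $\prec$ is $(\Fcal_0,T_0)$-good.
\end{lemma}

\begin{proof}
Let $W \in \Fcal_0$ be c.e. Let $g(a)$ be the first $b \geq a$ for which $(a,b)$ is enumerated into~$W$. The function $g$ is total because $A$ is infinite. By Theorem~\ref{thm:order}(ii), $g(a)=t(a)$ for some $a$, so $W$ meets~$T_0$.

Let $H$ be an infinite chain. Each element of $H$ is below all later ones, so whatever lies below an element of $H$ is small. Conversely, every small element lies below some element of~$H$. Thus $A$ is $H$-c.e., and $\omega \times A$ is an $H$-c.e.\ member of $\Fcal_0$ disjoint from~$T_0$.

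Let $H$ be an infinite antichain. Then $H \subseteq B$, so $\{(a,b) : H \cap [a,b) \neq \emptyset\}$ is an $H$-computable member of $\Fcal_0$ disjoint from~$T_0$. \qed
\end{proof}

\section{Pseudo Ramsey's theorem and filters}\label{sec:psrt}

We now build one generic path for each relevant color, without reference to the other paths. If none of them is good, then the intersection of their witnesses can be enlarged to a witness which is c.e.\ in the original oracle.

\begin{theorem}\label{thm:psrt}
For every filter $\Fcal$, every set $T$ and every $k \geq 1$, $\psrt^2_k$ preserves $(\Fcal,T)$-goodness.
\end{theorem}

\begin{proof}
Let $Z$ be good and let $f : [\omega]^2 \to k$ be $Z$-computable. Fix a nonprincipal ultrafilter $\Ucal$ on~$\omega$. For each $x$, let $c(x)$ be the color for which the $Z$-computable set
\[
N(x) = \{ y>x : f(x,y)=c(x) \}
\]
belongs to~$\Ucal$. Choose a $Z$-computable set $D \in \Ucal$ for which $I = c[D]$ has least size. Then $c$ takes every value in $I$ on every $Z$-computable $E \in \Ucal$, since $c[D \cap E]=I$ by minimality.

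Fix $i \in I$, and call a finite $i$-path $\sigma$ \emph{live} if $c(\max \sigma)=i$. There is a live $i$-path of length one. Every live $i$-path $\sigma$ has a live proper extension, since $c$ takes the value $i$ on $N(\max \sigma)$. We can therefore choose live $i$-paths $\sigma_{i,0}, \sigma_{i,1}, \dots$, each properly extending the previous one, so that $W_e^{Z \oplus \sigma_{i,e+1}}$ meets $T$ whenever such a choice of $\sigma_{i,e+1}$ is possible. Their union $G_i$ is an infinite $i$-path.

Suppose that $Z \oplus G_i$ is good for no $i \in I$. For each $i \in I$, pick $e_i$ such that $V_i = W_{e_i}^{Z \oplus G_i}$ belongs to $\Fcal$ and is disjoint from $T$, and let $\rho_i = \sigma_{i,e_i}$. By the choice of $\sigma_{i,e_i+1}$,
\begin{equation}\label{eq:miss}
W_{e_i}^{Z \oplus \tau} \cap T = \emptyset \quad \text{for every live $i$-path $\tau$ properly extending $\rho_i$.}
\end{equation}
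Let $W$ be the set of all $n$ for which there is some $z \in D$ such that
\begin{quote}
for each $i \in I$, some $i$-path $\tau_i$ properly extends $\rho_i$, ends at $z$, and satisfies $n \in W_{e_i}^{Z \oplus \tau_i}$.
\end{quote}
This definition involves only $Z$, $f$, $D$ and the finite data $I$, $e_i$, $\rho_i$. So $W$ is $Z$-c.e.

The set $W$ is disjoint from $T$. Indeed, let $z$ witness that $n \in W$ and take $i=c(z)$, which is in~$I$. Then $\tau_i$ is live, so $n \notin T$ by~(\ref{eq:miss}).

The set $W$ contains $\bigcap_{i \in I} V_i$. Indeed, given $n$ in this intersection, take $m \geq \max_i e_i$ so large that $n \in W_{e_i}^{Z \oplus \sigma_{i,m}}$ for all $i \in I$. The set $D \cap \bigcap_{i \in I} N(\max \sigma_{i,m})$ belongs to $\Ucal$, so it has an element~$z$. Appending $z$ to each live path $\sigma_{i,m}$ gives $i$-paths $\tau_i$ which witness that $n \in W$.

Thus $W$ is a $Z$-c.e.\ member of $\Fcal$ disjoint from $T$, although $Z$ is good. This contradiction shows that some $Z \oplus G_i$ is good. \qed
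\end{proof}

\section{$\wwkl$ and the separation}\label{sec:wwkl}

In this section, \emph{good} means $(\Fcal_0,T_0)$-good.

\begin{theorem}\label{thm:measure}
If $Z$ is good, then $Z \oplus Y$ is good for almost every~$Y$.
\end{theorem}

\begin{proof}
Otherwise, for some $e$, the Borel class
\[
\Scal = \{ Y : W_e^{Z \oplus Y} \in \Fcal_0 \text{ and } W_e^{Z \oplus Y} \cap T_0 = \emptyset \}
\]
has positive measure. Fix $\sigma$ with $\mu_\sigma(\Scal)>1/2$, and let
\[
W = \bigl\{ n : \mu_\sigma \{ Y : n \in W_e^{Z \oplus Y} \} > 1/2 \bigr\}.
\]
The set $W$ is $Z$-c.e., since the inequality, when true, is witnessed by finitely many computations. Each element of $W$ lies in $W_e^{Z \oplus Y}$ for some $Y \in \Scal$, so $W$ is disjoint from~$T_0$. For each $a$, the class $\Scal$ is the increasing union of the classes
\[
\Scal_m = \{ Y \in \Scal : (a,b) \in W_e^{Z \oplus Y} \text{ for all } b \in A \cap [m,\infty) \}.
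\]
So $\mu_\sigma(\Scal_m)>1/2$ for some $m$, and then $(a,b) \in W$ for all $b \in A \cap [m,\infty)$. Hence $W \in \Fcal_0$, contradicting the goodness of~$Z$. \qed
\end{proof}

\begin{corollary}\label{cor:wwkl}
$\wwkl$ preserves goodness.
\end{corollary}

\begin{proof}
The branches of an instance form a class of positive measure. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
We define good sets $Z_0 \leq_T Z_1 \leq_T \cdots$, starting from $Z_0=\emptyset$, which is good by Lemma~\ref{lem:scac}. At step $n$, consider one $Z_n$-computable instance of $\wwkl$ or of some $\psrt^2_k$. By Corollary~\ref{cor:wwkl} or Theorem~\ref{thm:psrt}, it has a solution $Y$ such that $Z_{n+1}=Z_n \oplus Y$ is good. Dovetail the steps so that every instance computable in some $Z_m$ is eventually considered. The sets computable in some $Z_n$ then form a Turing ideal satisfying $\wwkl$ and every $\psrt^2_k$, hence also $\ads$. All its members are good. By Lemma~\ref{lem:scac}, none of them is an infinite chain or antichain of the computable stable order~$\prec$. \qed
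\end{proof}

\section{Filters and dependent hyperimmunity}\label{sec:dependent}

Patey derives Theorem~\ref{thm:main} from three results on dependent hyperimmunity. We did not need them, but they can be read off from the proofs above.

\begin{definition}[Dependent hyperimmunity~\cite{Patey}]
A set $W$ of pairs of finite sets is \emph{essential} if
\[
(\forall x)\,(\exists R \subseteq (x,\infty))\,(\forall y)\,(\exists S \subseteq (y,\infty))\ (R,S) \in W.
\]
A pair of sets $A_0,A_1$ is \emph{dependently $X$-hyperimmune} if every essential $X$-c.e.\ set meets $T_1=\{(R,S) : R \cap A_0 = S \cap A_1 = \emptyset\}$. A problem \emph{preserves dependent hyperimmunity} if, for every $Z$ and every dependently $Z$-hyperimmune pair, each $Z$-computable instance has a solution $Y$ such that the pair is dependently $Z \oplus Y$-hyperimmune.
\end{definition}

\begin{theorem}[Patey~\cite{Patey}]
Dependent hyperimmunity is preserved by every $\psrt^2_k$. It is preserved by joining with almost every set, and hence by $\wwkl$. It is not preserved by $\scac$.
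\end{theorem}

\begin{proof}
Call $W$ \emph{monotone} if it is closed under enlarging $R$ and~$S$. If an essential $X$-c.e.\ set is disjoint from $T_1$, then its monotone closure is also essential, $X$-c.e.\ and disjoint from~$T_1$. The intersection of two monotone essential sets is essential, as one sees by taking unions of witnesses. So the supersets of the monotone essential sets form a filter $\Fcal_1$, and the pair $A_0,A_1$ is dependently $X$-hyperimmune exactly when $X$ is $(\Fcal_1,T_1)$-good. The first assertion is thus a case of Theorem~\ref{thm:psrt}.

For the second, follow the proof of Theorem~\ref{thm:measure}, now with $\Scal$ the class of all $Y$ such that $W_e^{Z \oplus Y}$ is monotone, essential and disjoint from~$T_1$. Again $W$ is $Z$-c.e.\ and disjoint from $T_1$, and we must show that it is essential. Given $x$, continuity of measure yields an $m$ such that $R=(x,m]$ witnesses the essentiality of $W_e^{Z \oplus Y}$ at $x$ for all $Y$ in a class $\Scal' \subseteq \Scal$ with $\mu_\sigma(\Scal')>1/2$. Given $y$, continuity within $\Scal'$ yields an $n$ such that $(R,(y,n]) \in W$, as required.

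For the third, take $A_0=B$ and $A_1=A$, so that $T_1$ consists of the pairs with $R \subseteq A$ and $S \subseteq B$. Let $W$ be essential and c.e. Let $\Phi_e$ be a machine which, on input $a$, searches for $b \geq a$ and $(R,S) \in W$ with $R \subseteq [a,b)$ and $S \subseteq [b,\infty)$, waits until its running time exceeds every element of $S$, and outputs~$b$. Round $e$ of run $\infty$ succeeds, and gives $R \subseteq [a_e,b) \subseteq A$ and $S \subseteq [b,u) \subseteq B$. So the pair $B,A$ is dependently hyperimmune. On the other hand, an infinite chain or antichain $H$ is contained in $A$ or in $B$, so the essential $H$-computable set $\{(\{x\},\{y\}) : x,y \in H\}$ is disjoint from~$T_1$. \qed
\end{proof}

\end{document}
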